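\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Question}[The]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Compact Complex Manifolds with Full Gauduchon Cone and No Balanced Metric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} By a theorem of Michelsohn, the obstructions to balanced metrics on a compact complex manifold are the positive $(1,\,1)$-currents that are components of boundaries. We prove that these currents cannot always be chosen closed. This answers negatively the balanced version of a question of Harvey and Lawson and shows that superstrong Gauduchon manifolds need not be balanced. Our example is a solvmanifold of complex dimension $17$ that has no balanced metric and no non-zero closed positive $(1,\,1)$-current. By the duality between the pseudo-effective and the Gauduchon cones, its Gauduchon cone is the whole Aeppli cohomology space. The same construction gives balanced manifolds whose balanced cone is smaller than the Gauduchon cone predicts, and disproves a published characterisation of degenerate balanced manifolds. In the opposite direction, we show that closed currents do suffice on nilmanifolds and on solvmanifolds with the sGG property of Popovici and Ugarte.}

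\vspace{1ex}

\noindent Mathematics subject classification (2020): 53C55, 32U40, 32J27, 22E25.

\section{Introduction}

Positive currents translate the existence of special Hermitian metrics into intrinsic properties of a compact complex manifold $X$. A metric $\omega$ on an $n$-dimensional $X$ is {\bf balanced} if $d\omega^{n-1}=0$. Call a real $(1,\,1)$-current {\it Aeppli-exact} if it is the $(1,\,1)$-component of a $d$-exact current. Michelsohn [Mic82] proved that $X$ has a balanced metric if and only if it carries no non-zero positive Aeppli-exact $(1,\,1)$-current.

Such a current is $\partial\db$-closed, but it need not be $d$-closed. Harvey and Lawson [HL83] asked whether $d$-closed currents are enough in their parallel criterion for K\"ahler metrics. We settle the balanced version of their question.

\begin{Question}\label{Q} Let $X$ be a compact complex manifold with no balanced metric. Must $X$ carry a non-zero {\bf $d$-closed} positive Aeppli-exact $(1,\,1)$-current?
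\end{Question}

On surfaces the two questions coincide and the answer is yes, by Lamari [Lam99]. In higher dimension, the manifolds without such closed currents are the {\it weakly $(n-1)$-K\"ahler} manifolds of Alessandrini ([Ale11], [Ale17, Theorem 3.2]). They are characterised by the existence of a metric $\omega$ for which $\partial\omega^{n-1}$ is $\partial\db$-exact, and were named {\bf superstrong Gauduchon (super sG)} by Popovici and Ugarte [PU14]. So Question \ref{Q} asks whether every super sG manifold is balanced. To our knowledge, no example separating the two classes was known. A positive answer would have implied Popovici's conjecture [Pop15] that $\partial\db$-manifolds are balanced, since on them every Gauduchon metric is super sG.

\vspace{2ex}

\noindent{\it The cones involved}

\vspace{2ex}

We write $H_{BC}=(\ker\partial\cap\ker\db)/\mbox{Im}\,\partial\db$ and $H_A=\ker\partial\db/(\mbox{Im}\,\partial+\mbox{Im}\,\db)$ for the Bott-Chern and Aeppli cohomologies. Forms and currents give the same groups, and integration makes $H^{p,\,q}_{BC}$ dual to $H^{n-p,\,n-q}_A$ (see [Pop15, \S 2]). A metric $\omega$ is {\bf Gauduchon} if $\partial\db\omega^{n-1}=0$. Three convex cones will be compared:

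\vspace{1ex}

$\cdot$ the {\bf pseudo-effective cone} ${\cal E}_X\subset H^{1,\,1}_{BC}(X,\,\R)$ of classes of closed positive currents;

$\cdot$ the {\bf Gauduchon cone} ${\cal G}_X\subset H^{n-1,\,n-1}_A(X,\,\R)$ of classes $[\omega^{n-1}]_A$ with $\omega$ Gauduchon, which is open and non-empty;

$\cdot$ the {\bf balanced cone} ${\cal B}_X\subset H^{n-1,\,n-1}_{BC}(X,\,\R)$ of classes $[\omega^{n-1}]_{BC}$ with $\omega$ balanced.

\vspace{1ex}

\noindent If $\jmath:H^{n-1,\,n-1}_{BC}(X,\,\R)\to H^{n-1,\,n-1}_A(X,\,\R)$ is the canonical map, then
$${\cal B}_X\subset\jmath^{-1}({\cal G}_X).\eqno(\star)$$
On K\"ahler manifolds $(\star)$ is an equality, as a consequence of the transcendental Morse inequality (see [BDPP13], [FX14] and [Tos26]).

The guiding idea of [PU14] is that ${\cal E}_X$ and ${\cal G}_X$ control each other by duality, so that a small Gauduchon cone reflects an abundance of closed positive currents. This led its authors to the {\bf sGG manifolds}, on which $\partial\omega^{n-1}$ is $\db$-exact for every Gauduchon metric $\omega$. We apply the same idea at the other extreme. If ${\cal E}_X=\{0\}$, then ${\cal G}_X$ is the whole space, and a super sG metric exists without having to be written down. The task is then to remove all the closed positive currents while keeping a non-closed obstruction.

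\vspace{2ex}

\noindent{\it Results of this paper}

\vspace{2ex}

$(1)$\, The answer to Question \ref{Q} is negative in a strong sense.

\begin{The}\label{The:main} There exists a compact complex manifold of dimension $17$ that carries {\bf no non-zero closed positive $(1,\,1)$-current} and {\bf no balanced metric}.
\end{The}

\begin{Cor}\label{Cor:main} In every dimension $n\geq17$ there exist superstrong Gauduchon manifolds that are not balanced.
\end{Cor}

Closed currents also fail to determine the balanced cone when it is non-empty.

\begin{The}\label{The:cones} There exist compact {\bf balanced} manifolds of dimensions $8$ and $14$, without non-zero closed positive $(1,\,1)$-currents, on which the inclusion $(\star)$ is strict. On the second one, $\omega^{n-1}$ is not $d$-exact for any Hermitian metric $\omega$.
\end{The}

A manifold with a metric such that $\omega^{n-1}$ is $d$-exact is called {\it degenerate balanced}. It is stated in [Pop15, Proposition 5.4], and recalled in [MP21, Proposition 2.12], that this property is equivalent to ${\cal E}_X=\{0\}$. Theorems \ref{The:main} and \ref{The:cones} show that ${\cal E}_X=\{0\}$ is strictly weaker, even among balanced manifolds. The equivalence of ${\cal E}_X=\{0\}$ with $0\in{\cal G}_X$, also stated in [Pop15], is unaffected. Ma [Ma24] calls the manifolds with $0\in{\cal G}_X$ {\it degenerate sG}, so these need not be balanced.

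Two other works are close to ours. Rao and Zhao [RZ16, Remark 4.19] observed that ${\cal G}_X$ is the whole space whenever ${\cal B}_X$ is, and Theorem \ref{The:cones} rules out the converse. Fu and Wu [FW26] found balanced hyperbolic manifolds with non-balanced small deformations. These are products with curves, so they have many closed positive currents.

\vspace{2ex}

$(2)$\, Our examples are solvmanifolds with $b_1=1$, so they are neither nilmanifolds nor sGG. Among solvmanifolds this cannot be avoided.

\begin{The}\label{The:positive} Let $X$ be a nilmanifold, or an {\bf sGG} solvmanifold, with an invariant complex structure. If $X$ is superstrong Gauduchon, then $X$ is balanced.
\end{The}

For one nilmanifold of complex dimension $3$, this was checked by a direct calculation in [PU14, \S 6]. We do not decide Question \ref{Q} in the individual dimensions $3\leq n\leq16$, nor its restriction to arbitrary sGG manifolds. In particular, our examples do not satisfy the $\partial\db$-lemma.

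\vspace{2ex}

\noindent{\bf Notation.} Manifolds are connected. A solvmanifold is a compact quotient $X=\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a complex structure $J$ induced by a left-invariant one. It is a nilmanifold if $G$ is nilpotent. ``Invariant'' means left-invariant. Invariant forms are identified with forms on the Lie algebra $\fg$, so that $d\alpha(U,V)=-\alpha([U,V])$ for $\alpha\in\fg^*$. We abbreviate $e^j\wedge e^k$ to $e^{jk}$.

\section{Closed currents and the Gauduchon cone}\label{section:duality}

We collect here two known tools. The first rests on Lamari's duality lemma [Lam99, Lemme 3.3]: {\it a class in $H^{1,\,1}_{BC}(X,\,\R)$ belongs to ${\cal E}_X$ if and only if it is non-negative on ${\cal G}_X$.}

\begin{Prop}\label{Prop:duality} {\rm (cf. [Ale17], [Pop15], [Ma24])} Let $X$ be a compact complex manifold.

\vspace{1ex}

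\noindent$(I)$\, The following are equivalent:

$(i)$\, $X$ is super sG;

$(ii)$\, ${\cal G}_X$ meets the image of $\jmath$;

$(iii)$\, every closed positive Aeppli-exact $(1,\,1)$-current on $X$ is zero.

\vspace{1ex}

\noindent$(II)$\, If $X$ has no non-zero closed positive $(1,\,1)$-current, then ${\cal G}_X=H^{n-1,\,n-1}_A(X,\,\R)$.
\end{Prop}

\noindent{\it Proof.} The identity $\partial\omega^{n-1}=\partial\db u$ says that the real form $\Omega:=\omega^{n-1}-\db u-\partial\bar u$ is closed. Hence $(i)\Leftrightarrow(ii)$. If it holds and $T\geq0$ is closed and Aeppli-exact, then $\int_XT\wedge\omega^{n-1}=\int_XT\wedge\Omega=0$, so $T=0$.

Now let $W$ be a vector subspace that misses the open convex cone ${\cal G}_X$. Some linear form vanishes on $W$ and is positive on ${\cal G}_X$. By Lamari's lemma, it is the class of a closed positive current $T\neq0$. If $W$ is the image of $\jmath$, then $[T]_A$ pairs trivially with $H^{n-1,\,n-1}_{BC}$, so $T$ is Aeppli-exact. This proves $(iii)\Rightarrow(ii)$. Taking $W=\{0\}$, we see that $0\in{\cal G}_X$ under the hypothesis of $(II)$. An open cone containing $0$ is the whole space. \hfill$\Box$

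\vspace{2ex}

The second tool is Belgun's symmetrisation [Bel00], applied to currents.

\begin{Lem}\label{Lem:symm} On a solvmanifold $X$, there is a linear projection $T\mapsto\widetilde T$ from currents onto invariant forms that preserves bidegrees and commutes with $d$. It sends non-zero positive $(1,\,1)$-currents to non-zero semi-positive forms.
\end{Lem}

\noindent{\it Proof.} Define $\widetilde T$ by requiring $\int_X\widetilde T\wedge\beta=\int_XT\wedge\beta$ for all invariant forms $\beta$. Bidegrees are preserved, and Stokes' theorem gives the commutation with $d$. For the last claim, take $\beta$ semi-positive of bidegree $(n-1,\,n-1)$, and then $\beta=\omega^{n-1}$ with $\omega$ an invariant metric. \hfill$\Box$

\section{Construction of three solvmanifolds}\label{section:construction}

The starting point is the Inoue surface $S_M$ [Ino74], a quotient of $\{(z,w)\in\C^2\mid h>0\}$ with $h=\im w$. It carries the well-known form $h\,idz\wedge d\bar z$, which is $\partial\db$-closed but not closed. It also carries the closed semi-positive form $-i\partial\db\log h$, which we want to get rid of.

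The first form stays $\partial\db$-closed as long as $h$ is pluriharmonic on the leaves $\{z=\mbox{const}\}$. So we add a variable and take
$$h=y_3+y_1y_2\quad\mbox{on }\C^3,\qquad y_j:=\re z_j.$$
Then $h\,idz_1\wedge d\bar z_1$ is still $\partial\db$-closed, while $-i\partial\db\log h$ is indefinite. The first three equations below are those of the coframe $\eta^1=h^{1/2}dz_1$, $\eta^2=\frac12h^{-3/2}dz_2$, $\eta^3=\partial\log h$ on $\{h>0\}$. The last three are added to make $i\eta^1\wedge\overline{\eta^1}$ Aeppli-exact. The proofs use only the equations themselves.

\subsection{The structure equations}

Let $e^1,f^1,\dots,e^6,f^6$ be a basis of real $1$-forms, put $\eta^j:=e^j+if^j$, and set
\begin{equation}\label{eqn:structure}
\begin{aligned}
d\eta^1&=e^3\wedge\eta^1,\\
d\eta^2&=-3\,e^3\wedge\eta^2,\\
d\eta^3&=-2\,e^3\wedge\eta^3+e^1\wedge\eta^2+e^2\wedge\eta^1,\\
d\eta^4&=-2\,e^3\wedge\eta^4-e^2\wedge\eta^1,\\
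d\eta^5&=-e^3\wedge\eta^5+e^1\wedge\eta^3+e^4\wedge\eta^1,\\
d\eta^6&=2\,e^1\wedge\eta^5-2\,e^5\wedge\eta^1-e^1\wedge\eta^1.
\end{aligned}
\end{equation}

\begin{Lem} For $k\in\{3,5,6\}$, the first $k$ equations in (\ref{eqn:structure}) define a real Lie algebra $\fs_k$ of dimension $2k$.
\end{Lem}

\noindent{\it Proof.} These equations involve only indices $\leq k$, so it suffices to check that $d^2=0$. The real parts of (\ref{eqn:structure}) are
$$de^1=e^{31},\quad de^2=-3e^{32},\quad de^3=0,$$
$$de^4=-2e^{34}+e^{12},\quad de^5=-e^{35}+e^{13}+e^{41},\quad de^6=4e^{15}.$$
Clearly $d^2\eta^1=d^2\eta^2=0$. The identities
$$d(e^1\wedge\eta^2)=-2e^{31}\wedge\eta^2,\qquad d(e^2\wedge\eta^1)=-2e^{32}\wedge\eta^1$$
give $d^2\eta^3=d^2\eta^4=0$. The identities
$$d(e^1\wedge\eta^3)=-e^{31}\wedge\eta^3-e^{12}\wedge\eta^1,\qquad d(e^4\wedge\eta^1)=-e^{34}\wedge\eta^1+e^{12}\wedge\eta^1$$
give $d^2\eta^5=0$. Finally, $d^2\eta^6=0$ follows from
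$$d(e^1\wedge\eta^5)=-e^{14}\wedge\eta^1,\quad d(e^5\wedge\eta^1)=(e^{13}-e^{14})\wedge\eta^1,\quad d(e^1\wedge\eta^1)=-2e^{13}\wedge\eta^1.$$
\hfill$\Box$

\vspace{2ex}

Fix $k\in\{3,5,6\}$ and write $\fs=\fs_k$. Let $E_j,F_j$ be the basis dual to $e^j,f^j$, with the convention that $E_j=F_j=0$ for $j>k$. Put $A:=E_3$. The subspace $\fm:=\ker e^3$ is an ideal of dimension $2k-1$. Up to antisymmetry, the only brackets of its basis vectors that can be non-zero are
\begin{equation}\label{eqn:brackets}
\begin{array}{lll}
[E_1,E_2]=-E_4, & [E_1,E_4]=E_5, & [E_1,E_5]=-4E_6,\\
{}[E_1,F_1]=F_6, & [E_1,F_2]=-F_3, & [E_1,F_3]=-F_5,\\
{}[E_1,F_5]=-2F_6, & [E_2,F_1]=F_4-F_3, & [E_4,F_1]=-F_5,\\
{}[E_5,F_1]=2F_6. & &
\end{array}
\end{equation}
Each bracket raises the largest index, so $\fm$ is nilpotent. The derivation $D:=\mbox{ad}\,A$ of $\fm$ satisfies $DE_1=-E_1+E_5$ and is diagonalisable over $\Q$. Its eigenspaces $\fm_w$, indexed by the eigenvalue $w$, are
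$$\fm_{-1}=\langle E_1-\tfrac12E_5,\,F_1\rangle,\qquad\fm_0=\langle E_6,F_6\rangle,\qquad\fm_1=\langle E_5,F_5\rangle,$$
$$\fm_2=\langle F_3,E_4,F_4\rangle,\qquad\fm_3=\langle E_2,F_2\rangle.$$

\subsection{The compact quotients}

The algebra $\fs$ is not unimodular. We enlarge it by the Galois conjugates of $\fm$ over a cubic field, in the spirit of [Ino74] and of Oeljeklaus and Toma [OT05].

Let $K=\Q(u)$ with $u^3=u+1$. The element $u$ is a unit of $\Z[u]$. It has one real conjugate $\rho>1$ and two non-real conjugates $\mu,\bar\mu$, with $\rho|\mu|^2=1$. Choose $\tau\in\C$ such that $e^{\tau\log\rho}=\mu$. Then $\re\tau=-\frac12$.

Let $\fc:=\fm\otimes\C=\bigoplus_w\fc_w$, viewed as a real Lie algebra. Define
$$\fg:=\fs\ltimes\fc,\qquad[\fm,\fc]=0,\qquad[A,U]=\tau w\,U\quad\mbox{for }U\in\fc_w.$$
This is a Lie algebra, since $\tau D$ is a derivation of $\fc$ and $[\fs,\fs]\subset\fm$. It is solvable, since $\fn:=\fm\oplus\fc$ is a nilpotent ideal of codimension one. Define $J$ by $JE_j=F_j$ on $\fs$ and by multiplication by $i$ on $\fc$.

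\begin{Prop}\label{Prop:lattice} The structure $J$ is integrable, and the simply connected group $G$ with Lie algebra $\fg$ has a lattice $\Gamma$. Thus $X_k:=\Gamma\backslash G$ is a compact complex manifold of dimension $3k-1$.
\end{Prop}

\noindent{\it Proof.} The invariant $(1,\,0)$-forms are spanned by the $\eta^j$ and the $\C$-linear forms $\xi$ on $\fc$. Each term in (\ref{eqn:structure}) has a factor of type $(1,\,0)$. Moreover, $d\xi$ is the sum of $-\tau e^3\wedge(\xi\circ D)$ and of a $\C$-bilinear form on $\fc$. So none of these differentials has a $(0,\,2)$-component, and $J$ is integrable.

Write $G=\exp(\R A)\ltimes N$, where $N$ has Lie algebra $\fn$. Let $\fm_\Q$ be the $\Q$-span of the given basis of $\fm$. Since $K\otimes_\Q\R=\R\times\C$, the rational Lie algebra $\fm_\Q\otimes_\Q K$ is a rational form of $\fn$. Let $L_w$ be the $\Z$-span of the above basis of $\fm_w$. Then
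$$L:=\bigoplus_wL_w\otimes_\Z\Z[u]$$
is a lattice of the vector space $\fn$ contained in this rational form. By Malcev's theorem [Rag72, Theorem 2.12], the subgroup $\Lambda$ generated by $\exp L$ is discrete and cocompact in $N$.

Let $g_0:=\exp((\log\rho)A)$. The map $\mbox{Ad}\,g_0$ is multiplication by $\rho^w$ on $\fm_w$ and by $\mu^w$ on $\fc_w$. It therefore acts on $L_w\otimes\Z[u]$ as multiplication by the unit $u^w$, and maps $L$ onto itself. So $g_0$ normalises $\Lambda$, and $\Gamma:=g_0^\Z\ltimes\Lambda$ is discrete and cocompact in $G$. The complex dimension is $k+(2k-1)$. \hfill$\Box$

\section{The cones of the manifolds $X_3$, $X_5$ and $X_6$}\label{section:cones}

These manifolds have dimensions $8$, $14$ and $17$. The next statement contains Theorems \ref{The:main} and \ref{The:cones}.

\begin{The}\label{The:precise} $(i)$\, For $k\in\{3,5,6\}$, every closed positive $(1,\,1)$-current on $X_k$ is zero. Hence ${\cal G}_{X_k}$ is the whole space and $X_k$ is super sG.

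\vspace{1ex}

\noindent$(ii)$\, The manifold $X_6$ is {\bf not balanced}.

\vspace{1ex}

\noindent$(iii)$\, The manifolds $X_3$ and $X_5$ are balanced, but their balanced cones do not contain $0$. Moreover, $X_5$ is not degenerate balanced.
\end{The}

\noindent{\it Proof.} $(i)$\, By Lemma \ref{Lem:symm} and Proposition \ref{Prop:duality}, it suffices to show that a closed invariant $(1,\,1)$-form $\gamma\geq0$ vanishes. By the Cauchy-Schwarz inequality, $\gamma(U,JU)=0$ implies $U,JU\in\ker\gamma$. The condition $d\gamma=0$ reads
\begin{equation}\label{eqn:cocycle}\gamma([W,U],V)+\gamma(U,[W,V])=\gamma(W,[U,V]),\qquad U,V,W\in\fg.\end{equation}

The space $\fm_0\oplus\fc_0$ is $J$-invariant and central in $\fg$, and it lies in $[\fn,\fn]$ by (\ref{eqn:brackets}). For $W$ in this space, (\ref{eqn:cocycle}) gives $\gamma(W,[\fg,\fg])=0$, hence $\gamma(W,JW)=0$. So $\fm_0\oplus\fc_0\subset\ker\gamma$.

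Now take $W=A$ and $V=JU$ in (\ref{eqn:cocycle}), for the following vectors $U$ in turn.

\vspace{1ex}

$\cdot$\, For $U\in\fc_w$ we have $[U,JU]=0$, and we get $2w(\re\tau)\,\gamma(U,JU)=0$. Together with the case $w=0$ above, this shows that $\fc\subset\ker\gamma$.

$\cdot$\, For $U=E_j$ with $j=2,4,5$, we have $[E_j,F_j]=0$, and $E_j,F_j$ lie in $\fm_w$ with $w=3,2,1$ respectively. We get $2w\,\gamma(E_j,F_j)=0$, so $E_j,F_j\in\ker\gamma$.

$\cdot$\, For $U=E_1$ we get $-2\gamma(E_1,F_1)+\gamma(E_5,F_1)=\gamma(A,F_6)$. Since $E_5,F_6\in\ker\gamma$, it follows that $E_1,F_1\in\ker\gamma$.

\vspace{1ex}

\noindent Thus $\gamma=c\,e^3\wedge f^3$ for a constant $c$. Then
$$0=d\gamma=-c\,e^3\wedge(e^1\wedge f^2+e^2\wedge f^1),$$
which forces $c=0$.

\vspace{1ex}

$(ii)$\, Consider the non-zero semi-positive form $T:=e^1\wedge f^1=\frac i2\,\eta^1\wedge\overline{\eta^1}$. Since $\im(\eta^1\wedge\eta^5)=e^1\wedge f^5-e^5\wedge f^1$, the imaginary part of the last equation in (\ref{eqn:structure}) is
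\begin{equation}\label{eqn:key}-df^6=T-2\im(\eta^1\wedge\eta^5).\end{equation}
The last term has only components of types $(2,\,0)$ and $(0,\,2)$. A balanced metric $\omega$ on $X_6$ would therefore give
$$0=-\int_{X_6}df^6\wedge\omega^{16}=\int_{X_6}T\wedge\omega^{16}>0.$$

\vspace{1ex}

$(iii)$\, Let $k\in\{3,5\}$, and let $\omega$ be an invariant metric on $X_k$ with orthonormal basis $(U_j,JU_j)_{1\leq j\leq n}$. For every invariant $1$-form $\alpha$,
$$\int_{X_k}\alpha\wedge d\omega^{n-1}=\int_{X_k}d\alpha\wedge\omega^{n-1}=-\frac1n\,\alpha\Big(\sum_j[U_j,JU_j]\Big)\int_{X_k}\omega^n.$$
So $\omega$ is balanced as soon as $\sum_j[U_j,JU_j]=0$. Take
$$U_1=E_1+E_2,\qquad U_3=A-\tfrac12E_4,\qquad U_j=E_j\ \mbox{ for the other }j\leq k,$$
completed by any complex basis of $\fc$. As $F_6=0$, we find $[U_1,JU_1]=F_4-2F_3$ and $[U_3,JU_3]=2F_3-F_4$, while all the other terms vanish. Hence $X_k$ is balanced.

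By (\ref{eqn:key}), the form $T$ is Aeppli-exact on $\fs_6$, so $\partial\db T=0$. This identity takes place in the subcomplex $\Lambda^\bullet\fs_3^*\otimes\C$, so it holds on $X_3$ and $X_5$. Since $\int T\wedge\omega^{n-1}>0$ for every Hermitian metric $\omega$, no form $\omega^{n-1}$ is $\partial\db$-exact. Thus $0\notin{\cal B}_{X_k}$, whereas $0\in\jmath^{-1}({\cal G}_{X_k})$ by $(i)$.

In the same way, the right-hand side of (\ref{eqn:key}) is a closed $2$-form on $X_5$. Its product with any $\omega^{13}$ has positive integral, so $\omega^{13}$ is never $d$-exact. \hfill$\Box$

\vspace{3ex}

\noindent{\it Proof of Corollary \ref{Cor:main}.} The case $n=17$ is given by $X_6$. Let $\omega$ be a super sG metric on $X_6$, and let $(Y,\kappa)$ be a flat complex torus of dimension $m\geq1$. On $X_6\times Y$, the form $(\omega+\kappa)^{16+m}$ is a linear combination of $\omega^{16}\wedge\kappa^m$ and of the closed form $\omega^{17}\wedge\kappa^{m-1}$. Hence $\omega+\kappa$ is super sG. Identity (\ref{eqn:key}) pulls back to the product and excludes balanced metrics as before. \hfill$\Box$

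\begin{Rem}{\rm Since $\fm_0\oplus\fc_0\subset[\fn,\fn]$, the element $g_0$ has no eigenvalue $1$ on $H_1(\Lambda,\,\R)=\fn/[\fn,\fn]$. Therefore $b_1(X_k)=1$. By [PU14, Theorem 1.6], a compact complex manifold is sGG exactly when $b_1=2h^{0,\,1}_{\db}$. So none of the $X_k$ is sGG.}
\end{Rem}

\section{Nilmanifolds and sGG solvmanifolds}\label{section:positive}

The examples above rely on a positive, non-constant harmonic function on a half-plane. Under the hypotheses of Theorem \ref{The:positive}, whole complex lines take the place of half-planes and Liouville's theorem applies. Here is the precise statement.

\begin{The}\label{The:closed} Let $X=\Gamma\backslash G$ be a solvmanifold such that $[\fg,\fg]$ is contained in a $J$-invariant nilpotent ideal $\fn$. If $X$ is not balanced, it carries a non-zero invariant $(1,\,1)$-form that is semi-positive, closed and Aeppli-exact.
\end{The}

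\noindent{\it Proof of Theorem \ref{The:positive}.} By Proposition \ref{Prop:duality}, we only have to find the ideal $\fn$. For a nilmanifold, take $\fn=\fg$. For an sGG solvmanifold, we show that the nilpotent ideal $[\fg,\fg]$ is $J$-invariant.

By [PU14, Theorem 2.1], the sGG property is equivalent to the surjectivity of $H^{0,\,1}_{BC}(X,\,\C)\to H^{0,\,1}_{\db}(X,\,\C)$. Let $\alpha$ be a closed invariant real $1$-form. Then $\db\alpha^{0,\,1}=0$, so $\alpha^{0,\,1}+\db v$ is closed for some function $v$. Symmetrisation makes $v$ constant, so $\alpha^{0,\,1}$ is closed. Thus the space of closed invariant $1$-forms is $J$-invariant, and so is its annihilator $[\fg,\fg]$. \hfill$\Box$

\subsection{A flag of holomorphic foliations}

From now on, $\fn$ is as in Theorem \ref{The:closed}. Let $\nu:=\dim_\C\fn$, and let $N\subset G$ be the corresponding subgroup. The projection $\pi:G\to G/N\simeq\C^m$ is holomorphic.

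By a {\it character} we mean a function $\chi=e^{\ell-\bar\ell}$ on $G$, where $\ell$ is a $\C$-linear form on $\C^m$. With $a:=d\ell$, we have
$$\partial\chi=\chi a,\qquad\db\chi=-\chi\bar a,\qquad\db\partial\chi=\chi\,a\wedge\bar a.$$
A form on $G$ is {\it semi-invariant} if it is a character times an invariant form.

\begin{Lem}\label{Lem:flag} There are holomorphic vector fields $Z_1,\dots,Z_\nu$ on $G$ such that:

$(i)$\, ${\cal F}_k:=\langle Z_1,\dots,Z_k\rangle$ is an invariant integrable subbundle of rank $k$ of $T^{1,\,0}G$, with ${\cal F}_\nu=\ker d\pi$ and $[Z_k,{\cal F}_{k-1}]\subset{\cal F}_{k-1}$;

$(ii)$\, modulo ${\cal F}_{k-1}$, the field $Z_k$ is a character times an invariant field $V_k\in\fn^{1,\,0}$.
\end{Lem}

\noindent{\it Proof.} For $W\in\fn\otimes\C$, let $Z_W$ be the $(1,\,0)$-part of the right-invariant field defined by $W$. It is holomorphic because left translations are. We have $[Z_W,Z_{W'}]=-Z_{[W,W']}$, and left translation by $g$ sends $Z_W$ to $Z_{{\rm Ad}(g)W}$.

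By Lie's theorem, $\fn\otimes\C$ has a basis $(W_l)$ with $\mbox{Ad}(g)W_l\equiv e^{\lambda_l(g)}W_l$ modulo $W_1,\dots,W_{l-1}$. Since $\fn$ is nilpotent, $\lambda_l$ is an $\R$-linear map $\C^m\to\C$. The span of $Z_{W_1},\dots,Z_{W_l}$ is invariant, hence of constant rank, and it is stable under brackets with every $Z_W$. As $l$ grows, the rank goes from $0$ to $\nu$ by steps of at most one. This defines the ${\cal F}_k$.

If the rank reaches $k$ at the index $l$, then $Z_{W_l}\equiv e^{-\lambda_l}V_k$ modulo ${\cal F}_{k-1}$, with $V_k$ invariant. Write $\lambda_l=\ell'+\bar\ell$ with $\ell,\ell'$ complex linear, and put $Z_k:=e^{\ell+\ell'}Z_{W_l}$. The factor is holomorphic and constant along ${\cal F}_\nu$, so $(i)$ and $(ii)$ hold. \hfill$\Box$

\vspace{2ex}

Call a form {\it $k$-basic} if it is locally pulled back from the space of leaves of ${\cal F}_k$. Near the identity, choose holomorphic coordinates $(z_0,z')$ on the local space of leaves of ${\cal F}_{k-1}$, ranging over a polydisc, such that $Z_k$ projects to $\partial/\partial z_0$.

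\begin{Lem}\label{Lem:poly} The coefficients of a semi-invariant $(k-1)$-basic form $S$ are polynomials of bounded degree in $(z_0,\bar z_0)$, depending smoothly on $z'$. If $S$ is a semi-positive $(1,\,1)$-form, its polynomial extension is semi-positive for all $z_0\in\C$.
\end{Lem}

\noindent{\it Proof.} Write $Z_k\equiv\chi V_k$ and fix $c\in\C$. On each coset $gN$, the real field $2\re(c\chi V_k)$ equals an invariant field $v(g)\in\fn$. Its flow $\Phi_t(g)=g\exp(tv(g))$ is defined for all $t\in\R$ and preserves the characters. This field differs from $2\re(cZ_k)$ by a field tangent to the leaves. So $\Phi_t$ preserves the foliation and induces holomorphic maps between local spaces of leaves. In our chart, for small $t$, it induces $z_0\mapsto z_0+ct$.

In invariant frames, the differential of $\Phi_t$ is
$$e^{-t\,{\rm ad}\,v}+\int_0^te^{-s\,{\rm ad}\,v}\,ds\circ dv.$$
Since $\mbox{ad}\,v$ is nilpotent on $\fg$, the value of $\Phi_t^*S$ at a point is a polynomial in $t$, of degree bounded independently of $c$ and of the point. Thus the coefficients of $S$ are polynomials of bounded degree along every real line of the $z_0$-plane, which gives the first claim. The second follows because $\Phi_t^*S\geq0$ for all $t$. \hfill$\Box$

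\subsection{From an extremal obstruction to a closed one}

We shall test the equation $\partial\db T=0$ on planes containing $Z_k$. The idea of testing it on central vectors is familiar from the study of pluriclosed metrics on nilmanifolds (see [EFV12]).

Let ${\cal A}$ be the space of forms $\db\psi+\partial\bar\psi$ with $\psi$ an invariant $(1,\,0)$-form, and suppose that $X$ is not balanced. Then ${\cal A}$ contains a non-zero semi-positive form. Otherwise, separation in finite dimension would give an invariant positive definite $(n-1,\,n-1)$-form annihilating ${\cal A}$. It would be closed by Stokes' theorem, and its $(n-1)$-st root ([Mic82]) would be a balanced metric.

Let $k_0\in\{0,\dots,\nu\}$ be the {\bf largest} integer such that some non-zero semi-positive $T\in{\cal A}$ has ${\cal F}_{k_0}$ in its kernel. Fix such a $T$.

\begin{Prop}\label{Prop:decomposition} For each $k=0,\dots,\nu$, there is a finite decomposition
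\begin{equation}\label{eqn:decomposition}T=S+\sum_ji\,\theta_j\wedge\bar\theta_j\end{equation}
in which $S\geq0$ is invariant and $k$-basic, the $\theta_j$ are semi-invariant $(1,\,0)$-forms with $\partial\db\theta_j=0$, and the forms $d\theta_j$ are $k$-basic. The sum is empty if $k\leq k_0$.
\end{Prop}

\noindent{\it Proof.} For $k=0$, take $S=T$. Suppose (\ref{eqn:decomposition}) given at the level $k-1$. The forms $B_j:=\db\theta_j$ and $C_j:=\partial\theta_j$ are closed, and $\partial\db T=0$ becomes
\begin{equation}\label{eqn:bianchi}i\partial\db S=\sum_j(B_j\wedge\bar B_j-C_j\wedge\bar C_j).\end{equation}
We use the coordinates of Lemma \ref{Lem:poly} and extend all coefficients to $z_0\in\C$. Write $S=i\sum S_{p\bar q}\,dz_p\wedge d\bar z_q$, and similarly for $B_j$. An index $Y$ will mean contraction with a constant vector $Y$ of type $(1,\,0)$.

By Lemma \ref{Lem:flag}$(ii)$, $s:=S_{0\bar0}$ is a constant, and $\varphi_j:=B_{j,0\bar0}$ is a constant multiple of the character $\chi_j$ of $\theta_j$. In particular, $\varphi_j$ is independent of $z_0$. Pulling (\ref{eqn:bianchi}) back to the planes directed by $\partial/\partial z_0$ and $Y$, we get
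\begin{equation}\label{eqn:slice}\partial_0\partial_{\bar0}S_{Y\bar Y}+Q(Y)=2\re\Big(\partial_{\bar Y}\partial_0S_{Y\bar0}+\sum_j\bar\varphi_jB_{j,Y\bar Y}\Big),\end{equation}
where
$$Q(Y):=\sum_j\big(|B_{j,0\bar Y}|^2+|B_{j,Y\bar0}|^2+|C_j(\partial/\partial z_0,Y)|^2\big)\geq0.$$

\noindent{\it Step $1$: the term $\partial_0\partial_{\bar0}S_{Y\bar Y}$ is non-negative.} Let $M_r$ denote the mean over the circle $|z_0|=r$, with $z'$ and $Y$ fixed. If $P\geq0$ is a polynomial of degree $e>0$, its top homogeneous part has positive mean. Hence
\begin{equation}\label{eqn:growth}M_r(\partial_0\partial_{\bar0}P)\sim c\,r^{e-2}\quad\mbox{as }r\to\infty,\mbox{ with }c>0.\end{equation}
Put $a_j:=\partial\chi_j/\chi_j$. Since $B_j$ is closed, $\partial_0\partial_{\bar0}B_{j,Y\bar Y}=\partial_Y\partial_{\bar Y}\varphi_j=-|a_j(Y)|^2\varphi_j$. Therefore
\begin{equation}\label{eqn:mean}M_r\big(\re\,\bar\varphi_jB_{j,Y\bar Y}\big)=\mbox{const}-r^2\,|\varphi_j|^2\,|a_j(Y)|^2.\end{equation}

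Let $\delta$ be the largest degree of $S_{Y\bar0}$ as $z'$ and $Y$ vary, and suppose that $\delta\geq2$. Where this degree is attained, the inequality $s\,S_{Y\bar Y}\geq|S_{Y\bar0}|^2$ shows that $S_{Y\bar Y}$ has degree at least $2\delta$. By (\ref{eqn:growth}), the mean of the left side of (\ref{eqn:slice}) then grows at least like $r^{2\delta-2}$. By (\ref{eqn:mean}), the mean of the right side is bounded above by $O(r^{\delta-1})$. This is a contradiction, so $\partial_0S_{Y\bar0}$ is independent of $z_0$.

The mean of the left side of (\ref{eqn:slice}) is non-negative for large $r$. So (\ref{eqn:mean}) now forces $\varphi_ja_j=0$ for all $j$. Hence each $\varphi_j$ is constant, and the mean of the right side does not depend on $r$. By (\ref{eqn:growth}), $S_{Y\bar Y}$ has degree at most $2$, and $\partial_0\partial_{\bar0}S_{Y\bar Y}\geq0$.

\vspace{1ex}

\noindent{\it Step $2$: both sides of (\ref{eqn:slice}) vanish.} Put
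$$\beta:=i\,\iota_{\bar Z_k}S=\sum_pS_{p\bar0}\,dz_p,\qquad b:=\iota_{Z_k}d\beta=\sum_p\partial_0S_{p\bar0}\,dz_p.$$
The form $\beta$ is semi-invariant, with character conjugate to that of $Z_k$. So $b$ is invariant, and so is $\psi:=-ib+\sum_j\bar\varphi_j\theta_j$. The right side of (\ref{eqn:slice}) is $R_{Y\bar Y}$, where $R:=\db\psi+\partial\bar\psi\in{\cal A}$. This form is $(k-1)$-basic, and $R\geq0$ by Step $1$.

If $k\leq k_0$, the sum is empty and $\beta=0$, so $R=0$. If $k=k_0+1$, the sum is still empty, so $R_{0\bar0}=0$ and ${\cal F}_{k_0+1}\subset\ker R$. If $k>k_0+1$, then ${\cal F}_{k_0+1}\subset{\cal F}_{k-1}\subset\ker R$. In the last two cases, $R=0$ by the maximality of $k_0$.

\vspace{1ex}

\noindent{\it Step $3$: the decomposition at the level $k$.} Since $Q=0$, the closed forms $B_j,C_j$ are annihilated by $Z_k$ and $\bar Z_k$, so they are $k$-basic. The function $S_{Y\bar Y}$ is non-negative and harmonic in $z_0\in\C$, so the coefficients of $S$ are independent of $z_0$. If $s=0$, then $S$ is $k$-basic and we are done.

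If $s>0$, put $\theta:=s^{-1/2}\beta$. The form $S-i\theta\wedge\bar\theta$ is invariant and $k$-basic, and it is semi-positive by the Cauchy-Schwarz inequality. The form $d\theta$ is $k$-basic, because $\theta(Z_k)$ is constant and the coefficients of $\theta$ are independent of $z_0$. Finally, as $S$ is independent of $z_0$, we have $\partial\db\beta=\iota_{\bar Z_k}(i\partial\db S)$, which vanishes by (\ref{eqn:bianchi}). So we add $\theta$ to the $\theta_j$ and replace $S$ with $S-i\theta\wedge\bar\theta$.

These properties were checked near the identity. They hold on all of $G$ by semi-invariance. \hfill$\Box$

\vspace{3ex}

\noindent{\it Proof of Theorem \ref{The:closed}.} Take $k=\nu$ in Proposition \ref{Prop:decomposition}. Then $S$ is a constant form on $\C^m$, hence closed. If the sum in (\ref{eqn:decomposition}) is empty, $T=S$ is the required form. Otherwise $k_0<\nu$. The forms $B_j,C_j$ are $\chi_j$ times constant forms on $\C^m$, and (\ref{eqn:bianchi}) becomes
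\begin{equation}\label{eqn:HR}\sum_jB_j\wedge\bar B_j=\sum_jC_j\wedge\bar C_j.\end{equation}

If $a_j\neq0$, then $dB_j=0$ gives $a_j\wedge B_j=\bar a_j\wedge B_j=0$. So $B_j=c_j\chi_j\,a_j\wedge\bar a_j$ for a constant $c_j$, and $B_j\wedge\bar B_j=0$.

If $a_j=0$, put $c_j:=0$. For these indices $\theta_j$ is invariant, so the real and imaginary parts of $B_j$ lie in ${\cal A}$. They have ${\cal F}_\nu$ in their kernel. Since $k_0<\nu$, the real span of all of them contains no non-zero semi-positive form. By separation, they are all primitive for some constant metric $\omega_0$ on $\C^m$.

When $m\geq2$, multiply (\ref{eqn:HR}) by $\omega_0^{m-2}$. By the pointwise Hodge-Riemann relations, the terms on the left are $\leq0$ and those on the right are $\geq0$. It follows that $C_j=0$ for all $j$, and that $B_j=0$ whenever $a_j=0$. When $m\leq1$ the same holds, since $(2,\,0)$-forms and primitive $(1,\,1)$-forms are then zero.

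Consequently, each $\theta_j':=\theta_j-c_j\,\partial\chi_j$ is closed. The form
$$T':=S+\sum_j\big(i\,\theta_j'\wedge\bar\theta_j'+|c_j|^2\,i\,a_j\wedge\bar a_j\big)$$
is invariant, closed and semi-positive. It is non-zero because $T\leq2T'$. Finally,
$$T-T'=\partial\bar\psi+\db\psi,\qquad\mbox{where }\ \bar\psi:=\sum_ji\,c_j\chi_j\,\bar\theta_j'\ \mbox{ is invariant}.$$
Hence $T'\in{\cal A}$, so $T'$ is Aeppli-exact on $X$. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References}

\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Ale11]\, L. Alessandrini --- {\it Classes of Compact Non-K\"ahler Manifolds} --- C. R. Math. {\bf 349} (2011), 1089-1092.

[Ale17]\, L. Alessandrini --- {\it Forms and Currents Defining Generalized $p$-K\"ahler Structures} --- arXiv:1707.03187.

[Bel00]\, F. A. Belgun --- {\it On the Metric Structure of Non-K\"ahler Complex Surfaces} --- Math. Ann. {\bf 317} (2000), 1-40.

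[BDPP13]\, S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Alg. Geom. {\bf 22} (2013), 201-248.

[EFV12]\, N. Enrietti, A. Fino, L. Vezzoni --- {\it Tamed Symplectic Forms and Strong K\"ahler with Torsion Metrics} --- J. Symplectic Geom. {\bf 10} (2012), 203-223.

[FW26]\, J. Fu, J. Wu --- {\it Deformations of K\"ahler and Balanced Hyperbolicity} --- arXiv:2609.04816.

[FX14]\, J. Fu, J. Xiao --- {\it Relations between the K\"ahler Cone and the Balanced Cone of a K\"ahler Manifold} --- Adv. Math. {\bf 263} (2014), 230-252.

[HL83]\, R. Harvey, H. B. Lawson --- {\it An Intrinsic Characterization of K\"ahler Manifolds} --- Invent. Math. {\bf 74} (1983), 169-198.

[Ino74]\, M. Inoue --- {\it On Surfaces of Class $VII_0$} --- Invent. Math. {\bf 24} (1974), 269-310.

[Lam99]\, A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263-285.

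[Ma24]\, Y. Ma --- {\it Strongly Gauduchon Hyperbolicity and Two Other Types of Hyperbolicity} --- arXiv:2404.08830.

[MP21]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[OT05]\, K. Oeljeklaus, M. Toma --- {\it Non-K\"ahler Compact Complex Manifolds Associated to Number Fields} --- Ann. Inst. Fourier {\bf 55} (2005), 161-171.

[Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015); arXiv:1310.3685.

[PU14]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- arXiv:1407.5070.

[Rag72]\, M. S. Raghunathan --- {\it Discrete Subgroups of Lie Groups} --- Ergebnisse der Mathematik {\bf 68}, Springer (1972).

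[RZ16]\, S. Rao, Q. Zhao --- {\it Several Special Complex Structures and Their Deformation Properties} --- arXiv:1604.05396.

[Tos26]\, V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

\endgroup

\end{document}
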